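\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ddt}{\frac{d}{dt}}

\title[Weak solutions of the Q-tensor system in planar domains]{Well-posedness of weak solutions of the full coupled Navier-Stokes and Q-tensor system in arbitrary planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Beris--Edwards system for nematic liquid crystals, with an arbitrary value of the parameter $\xi$. In dimension two we prove that finite-energy weak solutions are unique on every open set, under no-slip and strong anchoring conditions and with no assumption on the boundary. Every weak solution satisfies the energy equality, depends continuously on its data in the energy norm, and is smooth in time for $t>0$. In a smooth bounded domain with smooth boundary data it is a classical solution for $t>0$. The Neumann condition in Lipschitz domains is covered too. Global existence is proved in the same generality in dimensions two and three.
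\end{abstract}

\maketitle

\section{Introduction}

This article shows that the two-dimensional Beris--Edwards system \cite{BE} is globally well-posed in its energy space, on every open set and with no smallness condition. De Anna and Zarnescu \cite{DZ} proved that weak solutions are unique when the fluid fills the whole plane. We allow a boundary of any regularity, and we also prove the energy equality, continuous dependence on the data and instantaneous smoothing. We first recall the model and then state the result.

Let $d,n\in\{2,3\}$ with $d\le n$, let $\Omega\subset\R^d$ be open, and let $S_0$ be the space of symmetric traceless $n\times n$ matrices. The unknowns are the order parameter $Q:\R_+\times\Omega\to S_0$ and the velocity $u:\R_+\times\Omega\to\R^d$. The bulk potential and the molecular field are
\[
f(Q)=\frac a2|Q|^2-\frac b3\tr(Q^3)+\frac c4|Q|^4,\qquad H=L\Delta Q-f'(Q),
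\]
where $f'$ is the gradient of $f$ on $S_0$. Let $D$ and $W$ be the symmetric and antisymmetric parts of $\nabla u$, and put $Q_I=Q+\frac1n\mathrm{Id}$. The action of the flow on the molecules, and the stress they exert in return, are described by
\begin{align*}
S(\nabla u,Q)&=(\xi D+W)Q_I+Q_I(\xi D-W)-2\xi Q_I\tr(Q\nabla u),\\
\Sigma&=-\xi(Q_IH+HQ_I)+2\xi Q_I\tr(QH)+QH-HQ .
\end{align*}
The system reads
\begin{equation}\label{system}
\begin{aligned}
\partial_tQ+u\cdot\nabla Q-S(\nabla u,Q)&=\Gamma H,\\
\partial_tu+u\cdot\nabla u+\nabla p&=\nu\Delta u+\lambda\nabla\cdot(\Sigma-L\nabla Q\odot\nabla Q),\\
\nabla\cdot u&=0,
\end{aligned}
\end{equation}
with $\Gamma,L,\nu,\lambda,c>0$ and $a,b,\xi\in\R$. We impose $u=0$ on $\partial\Omega$ and one of the following:
\begin{itemize}
\item[(D)] $\Omega$ is any nonempty open set and $Q=Q_b$ on $\partial\Omega$, for a given $Q_b\in H^1\cap L^\infty(\Omega;S_0)$;
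\item[(N)] $\Omega$ is a bounded Lipschitz domain and the normal derivative of $Q$ vanishes on $\partial\Omega$.
\end{itemize}
In case (D) let $Y=H^1_0(\Omega;S_0)$, and let $Q_*\in Q_b+Y$ solve $\Delta Q_*=Q_*$. By the maximum principle $Q_*$ is bounded. In case (N) let $Y=H^1(\Omega;S_0)$ and $Q_*=0$. Let $\LL=1-\Delta$ be the self-adjoint operator in $L^2$ with form domain $Y$. Let $L^2_\sigma$ and $V$ be the closures in $L^2$ and $H^1$ of the space $C^\infty_{c,\sigma}(\Omega)$ of solenoidal test fields.

\medskip\noindent{\bf Definition of weak solutions.} {\it Let $\bar Q\in Q_*+Y$ and $\bar u\in L^2_\sigma$. A weak solution with these initial data is a pair $(Q,u)$ such that, for all $T>0$,
\[
Q-Q_*\in L^\infty(0,T;Y)\cap L^2(0,T;D(\LL)),\qquad u\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;V),
\]
and which satisfies \eqref{system} and the initial conditions against test functions in $C_c^\infty([0,\infty)\times\Omega)$, taken solenoidal in the second equation.}

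\medskip
No energy inequality is assumed. For $\Omega=\R^d$ we have $Q_*=0$ and $D(\LL)=H^2$, and this is the notion used in \cite{DZ}. Our main result is the following.

\begin{theorem}\label{main}
Let $d=2,3$ and assume {\rm(D)} or {\rm(N)}. For all $\bar Q\in Q_*+Y$ and $\bar u\in L^2_\sigma$, system \eqref{system} has a global weak solution. If $d=2$, then:
\begin{itemize}
\item[(i)] The weak solution is unique.
\item[(ii)] It belongs to $C([0,\infty);H^1\times L^2)$. The energy $E=\int_\Omega\frac12|u|^2+\frac{\lambda L}2|\nabla Q|^2+\lambda f(Q)\,dx$ satisfies
\[
E(t)+\int_0^t\big(\nu\|\nabla u\|_{L^2}^2+\lambda\Gamma\|H\|_{L^2}^2\big)\,ds=E(0)\qquad\text{for all }t\ge0 .
\]
\item[(iii)] If a sequence of initial data converges in $(Q_*+Y)\times L^2_\sigma$, then for every $T$ the solutions converge in $C([0,T];H^1\times L^2)$, and $(\Delta Q,\nabla u)$ converges in $L^2((0,T)\times\Omega)$.
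\item[(iv)] $(Q-Q_*,u)\in C^\infty((0,\infty);D(\LL)\times V)$. If $\Omega$ is bounded and smooth, and $Q_b\in C^\infty(\overline\Omega)$ in case {\rm(D)}, then $(Q,u)\in C^\infty((0,\infty)\times\overline\Omega)$.
\end{itemize}
\end{theorem}

\begin{remark}
For $\xi=0$ and $Q_*=0$, every Leray--Hopf solution $u$ of the Navier--Stokes equations gives a weak solution $(0,u)$. The non-unique Leray--Hopf solutions in $\R^3$ reported in \cite{HWY,HQSZ} would therefore be counterexamples to {\rm(i)} for $d=3$. We do not use those results, and we make no claim on three-dimensional uniqueness for $\xi\ne0$.
\end{remark}

Theorem~\ref{main} puts \eqref{system} on the same footing as the planar Navier--Stokes equations \cite{LP}. In the whole space, weak solutions and planar regular solutions were constructed by Paicu and Zarnescu, for $\xi=0$ in \cite{PZ0} and for small $|\xi|$ in \cite{PZ}. Uniqueness of weak solutions in $\R^2$ is due to De Anna \cite{DA} for $\xi=0$ and to \cite{DZ} for the full system. Cavaterra, Rocca, Wu and Xu \cite{CRWX} obtained global strong solutions on the two-dimensional torus for every $\xi$. In bounded domains, strong solutions are known locally in time or for small data \cite{ADL,GR,LW,HHW}. Very recently Huang, Lin, Liu and Xu \cite{HLLX} obtained global strong solutions in smooth bounded planar domains, for regular compatible data and a sixth-order potential. They assume $\xi=0$ and rely on the maximum principle for $Q$, which is lost when $\xi\neq0$. To our knowledge, when a boundary is present and $\xi\ne0$, neither uniqueness of weak solutions nor global regularity for large data was known, even for smooth domains. The existence part of the theorem is the least novel: see \cite{ADL} for bounded domains and \cite{ZSX} for $\R^3$ with arbitrary $\xi$.

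The proof in \cite{DZ} estimates the difference of two solutions in $\dot H^{-1/2}(\R^2)$. It uses paraproducts to preserve the cancellation between the top-order coupling terms, and closes with a double-logarithmic Osgood inequality. This calculus is not available in a domain, so we use the cancellation only at the energy level. There are two difficulties:
\begin{itemize}
\item the coefficients of the coupling terms are quadratic in $Q$ and unbounded, so a weak solution cannot be tested against itself;
\item near $t=0$ the Gronwall factor for the difference of two solutions is not known to be integrable.
\end{itemize}
We handle the first by a Lipschitz truncation in time, in the spirit of Zhikov's treatment of unbounded skew-symmetric coefficients \cite{Zh}, followed by a self-improvement of Gehring type \cite{Ge}. For the second we select large numbers $N$ for which the difference can grow, after time $e^{-N}$, by a factor of at most $\exp(C\ee^2N/\log N)$. We then find about $N/\log N$ time intervals on which the coupling operator is nearly constant, and show that the difference is halved on each of them. The logarithmic inequalities we use are variants of those of Brezis--Gallou\"et and Brezis--Wainger \cite{BG,BW}. Double-logarithmic estimates for this system go back to \cite{PZ,CRWX,DZ}. Differentiation in time, as a way to respect the boundary conditions, was used in \cite{ADL,GR,LW,HLLX}.

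Section~\ref{sec2} recasts the system as an evolution equation and collects the basic estimates. Section~\ref{sec3} proves existence. Section~\ref{sec4} proves the energy equality and smoothness in time, and Section~\ref{sec5} proves uniqueness and continuous dependence. Two technical lemmas and the spatial regularity are left to the appendices.

\subsection*{Notations and conventions}
We write $(\nabla u)_{\alpha\beta}=\partial_\beta u_\alpha$, $X:X'=X_{\alpha\beta}X'_{\alpha\beta}$ and $(\nabla Q\odot\nabla Q)_{\alpha\beta}=\partial_\alpha Q:\partial_\beta Q$. If $d<n$, then $\nabla u$ is completed by zeros and only the upper $d\times d$ block of $\Sigma$ enters the equation. The $L^2(\Omega)$ product is $(\cdot,\cdot)$, and a dot is a time derivative. Constants $C$ and $c_0$ are positive. They may depend on the coefficients, on $\Omega$ and $Q_b$, and on the energy-space norms of the functions involved.

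\section{The energy structure and apriori estimates}\label{sec2}

Let $\psi\in C^\infty_{c,\sigma}$ and $Q\in H^2_{loc}$. Then $S(\nabla\psi,Q)\in S_0$, and the cyclicity of the trace gives the well-known cancellation $\Sigma:\nabla\psi=-H:S(\nabla\psi,Q)$. Since $\psi$ is orthogonal to gradients, we also have $L(\nabla Q\odot\nabla Q,\nabla\psi)=-(H,\psi\cdot\nabla Q)$. With
\[
\TT(Q)\psi=S(\nabla\psi,Q)-\psi\cdot\nabla Q ,
\]
the system therefore becomes
\begin{equation}\label{sysT}
\partial_tQ=\TT(Q)u+\Gamma H,\qquad
(\partial_tu,\psi)+\nu(\nabla u,\nabla\psi)-(u\otimes u,\nabla\psi)=\lambda(H,\TT(Q)\psi).
\end{equation}

We take as unknown $z=(u,P)$ with $P=Q-Q_*$, and write $\bar z$ for its initial value. We equip $\HH=L^2_\sigma\times Y$ and $\VV=V\times D(\LL)$ with the Hilbert norms
\[
|z|^2=\|u\|_{L^2}^2+\lambda L\|P\|_{H^1}^2,\qquad \|z\|^2=\nu\|u\|_{H^1}^2+\lambda\Gamma L^2\|\LL P\|_{L^2}^2 .
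\]
Identifying $\HH$ with its dual, we have $\VV'=V'\times L^2$. Its norm is $\|\cdot\|_*$, and the pairing $\langle\cdot,\cdot\rangle$ extends the product of $\HH$. Let $A$ be the self-adjoint operator with $\langle Az,z\rangle=\|z\|^2$. It is diagonal, bounded below by a positive constant, and acts on $P$ as $\Gamma L\LL$. Let $\Pi_0=1_{(0,4)}(A)$ and $\Pi_k=1_{[4^k,4^{k+1})}(A)$ for $k\ge1$, and put
\[
[z]=\sum_{k\ge0}|\Pi_kz|,\qquad [z]_1=\sum_{k\ge0}\sqrt{k+1}\,|\Pi_kz|,\qquad \{z\}=|z|^{1/2}\|z\|^{1/2}.
\]
Splitting the sums at $4^k=\alpha$ and $4^k=\beta$ and using the Cauchy--Schwarz inequality, we get
\begin{align}
[z]^2&\le C\big(\alpha\|z\|_*^2+|z|^2\log(e+\beta/\alpha)+\beta^{-1}\|z\|^2\big),&&\alpha,\beta>0,\label{I1}\\
[z]_1&\le C|z|\log(e+\beta)+C\beta^{-1/2}\|z\|\sqrt{\log(e+\beta)},&&\beta\ge1.\label{I2}
\end{align}

Now let $d=2$. We have $H=-L\LL P+G$ with $G=LQ-f'(Q)$, and $(G,\psi\cdot\nabla Q)=0$ for $\psi\in C^\infty_{c,\sigma}$. For $\zeta=(w,R)$ and $\varphi=(\psi,\Phi)$ in $\VV$, define
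\begin{align*}
\langle B(z)\zeta,\varphi\rangle&=\lambda L\big((\LL R,\TT(Q)\psi)-(\TT(Q)w,\LL\Phi)\big),\\
\langle\NN_0(z),\varphi\rangle&=-\nu(u,\psi)-\lambda(G,S(\nabla\psi,Q))-\lambda L\Gamma(G,\LL\Phi),\\
\langle\NN(z),\varphi\rangle&=\langle\NN_0(z),\varphi\rangle-(u\otimes u,\nabla\psi).
\end{align*}
The operator $B(z)$ is \emph{skew-symmetric}. By Lemma~\ref{products}, $\Aa(z)=Az+B(z)z+\NN(z)$ is a continuous polynomial map from $\VV$ to $\VV'$. By \eqref{sysT} and density, weak solutions satisfy
\begin{equation}\label{abs}
\dot z+\Aa(z)=0\quad\text{in }\VV',\qquad z(0)=\bar z .
\end{equation}

\begin{proposition}\label{struct}
Let $d=2$ and let $z,z_1,z_2\in\VV$ lie in a fixed ball of $\HH$. Put
\begin{equation}\label{gl}
\zeta=z_1-z_2,\qquad g=1+\|z_1\|^2+\|z_2\|^2,\qquad \ell=1+[z_1]^2+[z_2]^2,\qquad\varrho=\log(e+g),
\end{equation}
and write $\Aa(z_1)-\Aa(z_2)=A\zeta+B(z_1)\zeta+F$. Then $\ell\le C\varrho$, and for all $\varphi,\varphi'\in\VV$ and $\omega>0$,
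\begin{gather}
\|B(z)\|_{\VV\to\VV'}\le C(1+[z]^2+[z]_1)\le C\log(e+\|z\|),\label{B}\\
\|\NN(z)\|_*+|\langle\NN(z),z\rangle|\le C(1+\|z\|),\qquad\|\NN_0(z_1)-\NN_0(z_2)\|_*\le C|\zeta|,\label{N}\\
|\langle(B(z_1)-B(z_2))\varphi,\varphi'\rangle|\le C\sqrt\ell\,[\zeta]\|\varphi\|\|\varphi'\|+C\{\zeta\}\big(\{\varphi\}\|\varphi'\|+\|\varphi\|\{\varphi'\}\big),\label{dB}\\
|\langle F,\varphi\rangle|\le C\sqrt{g\ell}\,[\zeta]\|\varphi\|+C\{\zeta\}\big(g^{1/4}\|\varphi\|+g^{1/2}\{\varphi\}\big),\label{F}\\
2\langle\Aa(z_1)-\Aa(z_2),\zeta\rangle\ge\|\zeta\|^2-Cg\ell\big(\omega\|\zeta\|_*^2+|\zeta|^2\log(e+g\ell/\omega)\big),\label{M}\\
\|\Aa(z_1)-\Aa(z_2)\|_*\le C\varrho^2\big(\|\zeta\|+\sqrt g\,|\zeta|\big).\label{Lip}
\end{gather}
\end{proposition}

\begin{proof}
The logarithmic bounds on $\ell$, $[z]^2$ and $[z]_1$ follow from \eqref{I1} and \eqref{I2}, with $\alpha=1$ and with $\beta=g$ or $\beta=1+\|z\|^2$. The tensor $S$ is linear in its first argument and of degree two in the second. So Lemma~\ref{products} gives \eqref{B}, and shows that $\|(\TT(Q_1)-\TT(Q_2))\psi\|_{L^2}$ is bounded both by
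\[
C\sqrt\ell\,[\zeta]\|\psi\|_{H^1}+C\{\zeta\}\|\psi\|_{L^4}\qquad\text{and by}\qquad C\sqrt\ell\,[\zeta]_1\|\psi\|_{H^1}.
\]
Ladyzhenskaya's inequality reads $\|\psi\|_{L^4}\le C\{\varphi\}$, so the first bound gives \eqref{dB}. The terms of $\NN_0$ that involve $G$ are polynomials in $Q$ vanishing at $0$, and $Y\subset L^p$ for $2\le p<\infty$. Together with $(u\otimes u,\nabla u)=0$, this gives \eqref{N} and $\|\NN(z_1)-\NN(z_2)\|_*\le Cg^{1/4}\{\zeta\}$. Since
\[
F=(B(z_1)-B(z_2))z_2+\NN(z_1)-\NN(z_2),
\]
we obtain \eqref{F}. By Young's inequality and $|\zeta|\le[\zeta]$, we deduce $2|\langle F,\zeta\rangle|\le\frac12\|\zeta\|^2+Cg\ell[\zeta]^2$. Now \eqref{M} follows from skew-symmetry and \eqref{I1}, with $\alpha=\omega$ and $\beta$ a large multiple of $g\ell$. Finally, the second bound above gives $\|F\|_*\le C\sqrt{g\ell}\,[\zeta]_1+Cg^{1/4}\{\zeta\}$, and \eqref{I2} with $\beta=g$ yields \eqref{Lip}.
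\end{proof}

\section{The existence of weak solutions}\label{sec3}

We use a Friedrichs scheme, close to the Galerkin scheme of \cite{ADL}. To avoid a smallness condition on $\xi$ in unbounded domains, we modify the potential on a compact subset of $S_0$ only.

\begin{proposition}\label{exist}
For $d=2,3$ there is a weak solution such that $\sup_{[0,T]}|z|^2+\int_0^T\|z\|^2$ is bounded in terms of $T$ and $|\bar z|$.
\end{proposition}

\begin{proof}
As $c>0$, there is $\phi\in C_c^\infty(S_0)$, equal to a multiple of $|Q|^2$ near $0$, such that $\tilde f=f+\phi\ge|Q|^2$. Let $J_j=1_{(0,j]}(A)$. Its two components, also denoted $J_j$, act as orthogonal projections in $L^2$. We seek $z_j=(u_j,P_j)$ in the range of $J_j$, with $z_j(0)=J_j\bar z$ and
\begin{equation}\label{approx}
\begin{gathered}
\partial_tP_j=J_j\big(\TT(Q_j)u_j+\Gamma H_j\big),\\
(\partial_tu_j,\psi)+\nu(\nabla u_j,\nabla J_j\psi)-(u_j\otimes u_j,\nabla J_j\psi)=\lambda(H_j,\TT(Q_j)J_j\psi)\qquad(\psi\in V).
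\end{gathered}
\end{equation}
Here $Q_j=Q_*+P_j$, $\tilde H_j=L\Delta Q_j-\tilde f'(Q_j)$ and $H_j=J_j\tilde H_j+\phi'(Q_j)$. By Lemma~\ref{products}, this is an ordinary differential equation whose right-hand side is Lipschitz on bounded sets.

Let $\tilde E_j$ be the energy of $z_j$ with $\tilde f$ in place of $f$. Testing \eqref{approx} with $-\lambda\tilde H_j$ and $u_j$ gives
\[
\ddt\tilde E_j+\nu\|\nabla u_j\|_{L^2}^2+\lambda\Gamma\|J_j\tilde H_j\|_{L^2}^2=\lambda\big(\phi'(Q_j),\TT(Q_j)u_j-\Gamma J_j\tilde H_j\big).
\]
We have $(\phi'(Q_j),u_j\cdot\nabla Q_j)=0$. Since $\phi'$ has compact support and $|\phi'(Q)|\le C|Q|$, the right-hand side is at most $C\|Q_j\|_{L^2}(\|\nabla u_j\|_{L^2}+\|J_j\tilde H_j\|_{L^2})$, whatever the value of $\xi$. By Gronwall's lemma, $z_j$ is global and bounded in $L^\infty(0,T;\HH)$, while $\nabla u_j$ and $J_j\tilde H_j$ are bounded in $L^2(0,T;L^2)$. Since $Y\subset L^6$, the function $G_j=LQ_j-\tilde f'(Q_j)$ is bounded in $L^\infty(0,T;L^2)$. As $J_j\tilde H_j=-L\LL P_j+J_jG_j$, we conclude that $z_j$ is bounded in $L^2(0,T;\VV)$.

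Test \eqref{approx} with fixed $\Phi\in C_c^\infty(\Omega;S_0)$ and $\psi\in C^\infty_{c,\sigma}$. By \eqref{Tcrude}, replacing $J_j\Phi$ and $J_j\psi$ by $\Phi$ and $\psi$ produces errors that tend to $0$ in $L^1(0,T)$. After this replacement, the expressions for $\ddt(Q_j,\Phi)$ and $\ddt(u_j,\psi)$ are bounded in $L^2(0,T)$. Hence a subsequence converges to some $z$, weakly in $\HH$ uniformly in $t\in[0,T]$, and weakly in $L^2(0,T;\VV)$. By Rellich's theorem, interior elliptic regularity and interpolation, $u_j$, $Q_j$, $Q_j^2$ and $\nabla Q_j$ converge strongly in $L^2(0,T;L^2_{loc})$. Moreover
\[
H_j=L\Delta Q_j-f'(Q_j)+(J_j-1)G_j\rightharpoonup H\qquad\text{in }L^2(0,T;L^2).
\]
Each nonlinear term is thus the product of a strongly and a weakly convergent factor, and $z$ solves \eqref{sysT}. A diagonal argument in $T$ ends the proof.
\end{proof}

\begin{remark}\label{compact}
With $J_j$ replaced by the identity, the last paragraph applies to any sequence of weak solutions that is bounded in $L^\infty(0,T;\HH)\cap L^2(0,T;\VV)$ and whose data converge in $\HH$.
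\end{remark}

\section{The energy equality and the regularity of weak solutions}\label{sec4}

From now on $d=2$. In this section $z$ is \emph{any} weak solution and $g=1+\|z\|^2\in L^1(0,T)$. By \eqref{abs}, \eqref{B} and \eqref{N},
\begin{equation}\label{zdot}
\|\dot z\|_*\le C\sqrt g\,\log(e+g).
\end{equation}
Thus $z$ is absolutely continuous in $\VV'$ and weakly continuous in $\HH$. We set $g(t)=\infty$ if $z(t)\notin\VV$. Then $g$ is lower semicontinuous, so $O_r=\{t\in[0,T]:g(t)>r\}$ is relatively open, and $|O_r|\le C/r$.

\begin{proposition}\label{energy}
We have $z\in C([0,T];\HH)$, and for $0\le s\le t\le T$,
\begin{equation}\label{EI}
|z(t)|^2+2\int_s^t\big(\|z\|^2+\langle\NN(z),z\rangle\big)=|z(s)|^2 .
\end{equation}
\end{proposition}

\begin{proof}
For almost every $t$, skew-symmetry gives $\langle\dot z,z\rangle=-\|z\|^2-\langle\NN(z),z\rangle$, and this function is integrable. Put $\mathcal E(r)=\sqrt r\int_{O_r}\|\dot z\|_*$. By \eqref{zdot} and Fubini's theorem,
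\[
\int_e^\infty\frac{\mathcal E(r)}{r\log r}\,dr\le C\int_{O_e}\sqrt g\,\log(e+g)\int_e^{g}\frac{dr}{\sqrt r\log r}\,dt\le C\int_0^Tg .
\]
Hence $\mathcal E(r)\to0$ along some sequence $r\to\infty$. We use only such $r$.

Let $s<t$ lie outside $O_r$. Define $\tilde z$ on $[s,t]$ by replacing $z$, on each component of $O_r$, by the affine interpolant of its endpoint values. Then $\|\tilde z\|\le\sqrt r$ and $\tilde z\in W^{1,1}(s,t;\VV')$. The derivative of $\tilde z$ equals $\dot z$ almost everywhere outside $O_r$, and equals the mean of $\dot z$ on each component. The chain rule for $|\tilde z|^2$ holds, as one sees by applying it to $\sum_{k\le k_0}\Pi_k\tilde z$ and using dominated convergence. It gives
\[
\Big||z(t)|^2-|z(s)|^2-2\int_{(s,t)\setminus O_r}\langle\dot z,z\rangle\Big|\le2\mathcal E(r).
\]
So \eqref{EI} holds whenever $g(s)$ and $g(t)$ are finite. In particular, $|z|^2$ agrees on $\{g<\infty\}$ with a continuous function $\mathsf e$.

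Suppose $g(t)=\infty$. Weak continuity gives $|z(t)|^2\le\mathsf e(t)$. For large $r$, the component of $O_r$ containing $t$ has an endpoint $t_r\notin O_r$, and $t_r\to t$. Then
\[
\mathsf e(t_r)-|z(t)|^2\le2\langle z(t_r)-z(t),z(t_r)\rangle\le2\mathcal E(r),
\]
so $|z(t)|^2=\mathsf e(t)$. This proves \eqref{EI} for all times. Continuity of the norm and weak continuity together give strong continuity.
\end{proof}

\begin{proposition}\label{gehring}
The function $g\log^2(e+g)$ is locally integrable on $(0,\infty)$. In particular $\dot z\in L^2_{loc}((0,\infty);\VV')$.
\end{proposition}

\begin{proof}
We work on an interval $(s,T)$ with $g(s)$ and $g(T)$ finite, and intersect $O_r$ with it. The range of $z$ is compact in $\HH$. So for each $\eta\in(0,1)$ there is $k_0$ with $|\sum_{k>k_0}\Pi_kz(t)|\le\eta$ for all $t$. Applying \eqref{I1} and \eqref{I2} to this tail, with $\alpha=1$ and $\beta=g$, gives
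\[
[z]^2+[z]_1\le C_\eta+C\eta\log(e+g)+C\sqrt{\log(e+g)}.
\]
By \eqref{B} and \eqref{N}, we can therefore choose $r_0\ge\max\{e^2,g(s),g(T)\}$ such that, almost everywhere on $O_{r_0}$,
\[
\|\dot z\|_*\le\tfrac1{32}\sqrt g\log g,\qquad \|z\|^2+\langle\NN(z),z\rangle\ge\tfrac12g .
\]
Let $r\ge r_0$ and let $(s',t')$ be a component of $O_r$. By \eqref{EI},
\[
\int_{s'}^{t'}g\le\langle z(s')-z(t'),z(s')+z(t')\rangle\le2\sqrt r\int_{s'}^{t'}\|\dot z\|_* .
\]
Summing over the components, $\int_{O_r}g\le\frac1{16}\sqrt r\int_{O_r}\sqrt g\log g$. Multiply by $r^{-1}\log r$ and integrate over $(r_0,r_1)$. With $\hat g=\min\{g,r_1\}$ we find
\[
\frac12\int_{O_{r_0}}g\,(\log^2\hat g-\log^2r_0)\le\frac18\int_{O_{r_0}}\sqrt g\log g\,\sqrt{\hat g}\log\hat g\le\frac18\int_{O_{r_0}}g\log^2\hat g ,
\]
since $x^{-1/2}\log x$ decreases for $x\ge e^2$. Absorb the last term and let $r_1\to\infty$.
\end{proof}

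\begin{proposition}\label{smooth}
We have $z\in C^\infty((0,\infty);\VV)$.
\end{proposition}

\begin{proof}
All spaces in this proof are local in $(0,\infty)$, and $y_h=y(\cdot+h)-y$. Suppose that $y\in L^2\VV\cap H^1\VV'$ satisfies $\ddt|y|^2+\frac12\|y\|^2\le q|y|^2+\eta^2$ on $(s,T)$. Multiply by $(t-s)^2$, and use $|y|^2\le\|y\|\|y\|_*$ and Gronwall's lemma. This gives
\begin{equation}\label{weighted}
\int_s^T(t-s)^2\|y\|^2\le C\int_s^T(\eta^2+\|y\|_*^2),\qquad C=C\big(T,\|q\|_{L^1}\big).
\end{equation}
By \eqref{M} with $\omega=1$ and Proposition~\ref{gehring}, this applies to $y=z_h$, with $\eta=0$ and with $\|q\|_{L^1}$ bounded uniformly in $h$. Since $\|z_h\|_{L^2\VV'}\le Ch$, we get $z\in H^1\VV$.

Assume now that $z\in H^k\VV$ for some $k\ge1$, and let $w=\partial_t^kz$. Then $\dot w+\Aa'(z)w=f_k$. Here $f_1=0$, and $f_k$ is a polynomial in $z,\dots,\partial_t^{k-1}z$, so $f_k\in H^1\VV'$. In particular $w\in H^1\VV'$. Linearizing \eqref{M} gives $2\langle\Aa'(z)y,y\rangle\ge\|y\|^2-C|y|^2$ on compact time intervals. So \eqref{weighted} applies to $w_h$, with
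\[
\eta=C\|(f_k)_h\|_*+C\|z_h\|\,\|w(\cdot+h)\| .
\]
If $k\ge2$, then $\sup\|z_h\|\le Ch$. Hence $\|w_h\|_{L^2\VV}\le Ch$ and $z\in H^{k+1}\VV$. If $k=1$, then $\sup\|z_h\|\le Ch^{1/2}$, which gives $\|w_h\|_{L^2\VV}\le Ch^{1/2}$. The one-dimensional embedding $B^{1/2}_{2,\infty}\subset L^4$, applied to $t\mapsto\|w(t)\|$, shows that $\dot z\in L^4\VV$. Then $\|\eta\|_{L^2}\le Ch$, and $z\in H^2\VV$. The claim follows by induction.
\end{proof}

For $t>0$ we may now test \eqref{sysT} with $-\lambda H$ and $u$. This gives the energy equality between positive times, and by Proposition~\ref{energy} it extends to time $0$. Part (ii) of Theorem~\ref{main} and the first assertion of (iv) are proved. The second assertion of (iv) is proved in Appendix~\ref{appB}.

\section{The uniqueness of weak solutions}\label{sec5}

Let $z_1$ and $z_2$ be weak solutions with the same datum $\bar z$, and let $\zeta,g,\ell,\varrho$ be as in \eqref{gl}. Both solutions are smooth for $t>0$. By \eqref{M} and Gronwall's lemma, it suffices to show that $\zeta(T)=0$ for all small $T>0$.

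\subsection{Bounds near the initial time}
For $0<t\le e^{-3}$ put
\[
\sigma=\log\frac1t,\qquad\theta=\big(t^{-2}+|\dot z_1|^2+|\dot z_2|^2\big)^{1/2},\qquad m(t)=\sum_{4^{-k}\ge t}|\Pi_k\bar z|\le C\sqrt\sigma .
\]
The function $x\mapsto\log^2(e+x)$ is concave on $[0,\infty)$. So \eqref{zdot} and the Cauchy--Schwarz and Jensen inequalities give
\begin{equation}\label{frozen}
\|z_i(t)-\bar z\|_*\le C\sqrt t\,\log(1/t),\qquad i=1,2.
\end{equation}

\begin{lemma}\label{riccati}
We have $g\le C\theta$. Moreover, with $\kappa=C_0\,g\ell\log(e+\varrho)$ and $C_0$ large enough,
\begin{equation}\label{R}
\dot\theta+c_0\frac{\theta^2}{\varrho}\le\kappa\theta .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $\|z_i\|^2=-\langle\dot z_i,z_i\rangle-\langle\NN(z_i),z_i\rangle$ and \eqref{N}. Apply \eqref{M} to $z_i(t+h)$ and $z_i(t)$ with $\omega=g/\varrho^2$, divide by $h^2$, and let $h\to0$. By \eqref{zdot}, $\omega\|\dot z_i\|_*^2\le Cg^2\le C\theta^2$. Also $g\ell/\omega\le C\varrho^3$. Therefore
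\[
2\theta\dot\theta+2t^{-3}+\|\dot z_1\|^2+\|\dot z_2\|^2\le Cg\ell\log(e+\varrho)\,\theta^2 .
\]
Young's inequality gives $\theta^3\le t^{-3}+\frac32\theta(|\dot z_1|^2+|\dot z_2|^2)$. By \eqref{zdot} again,
\[
\theta|\dot z_i|^2/\varrho\le\theta\|\dot z_i\|_*\|\dot z_i\|/\varrho\le Cg\theta^2+\|\dot z_i\|^2 .
\]
Combining these three inequalities proves \eqref{R}.
\end{proof}

\begin{lemma}\label{pointwise}
There is $T_0>0$ such that, for $0<t\le T_0$,
\begin{equation}\label{P}
\ell(t)\le C\big(m(t)^2+\log\sigma\big)\sigma^{C\int_{t/4}^tg},\qquad
\ell(t)+\varrho(t)\le C\sigma^{3/2},\qquad
t\theta(t)\le C\sigma^3\exp\int_{t/4}^t\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Since $\ell+\varrho\le C\log\theta$, multiplying \eqref{R} by $\theta^{-2}\log\theta$ gives, with a smaller $c_0$,
\[
-\ddt\frac{1+\log\theta}\theta+c_0\le Cg\,\frac{\log^3\theta}\theta .
\]
Fix $t$ and integrate over $[t/4,t/2]$. We find a time $s$ in this interval with $\theta(s)\le Ct^{-1}\log^3\theta(s)$, and hence $\theta(s)\le C\sigma^3/t$. Since $\dot\theta\le\kappa\theta$, the third bound follows.

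For $\tau\in[s,t]$ put $Z(\tau)=m(t)^2+\log\sigma+\log(t\theta(\tau))$, and let $\Pi$ be the sum of the $\Pi_k$ with $4^{-k}\ge t\sigma^2$. By \eqref{frozen},
\[
[\Pi z_i(\tau)]\le m(t)+\frac{C}{\sigma\sqrt t}\,\|z_i(\tau)-\bar z\|_*\le m(t)+C .
\]
Splitting the remaining sum at $4^k=g(\tau)$ gives $[(1-\Pi)z_i(\tau)]^2\le C\log(e+t\sigma^2g(\tau))$. Thus $\ell\le CZ$ and $\varrho\le C(\sigma+Z)$ on $[s,t]$. As long as $Z\le\sigma^2$, we have $\dot Z\le\kappa\le CgZ\log\sigma$, and so
\[
Z(\tau)\le Z(s)\,\sigma^{C\int_{t/4}^tg},\qquad Z(s)\le m(t)^2+C\log\sigma\le C\sigma .
\]
Choose $T_0$ so small that $C\int_0^{T_0}g\le\frac12$ and $C\sigma^{3/2}<\sigma^2$ for $t\le T_0$. By continuity $Z<\sigma^2$ on all of $[s,t]$, and the first two bounds follow.
\end{proof}

\subsection{The proof of the uniqueness}
We use a small parameter $\ee\in(0,1)$ and a large parameter $N$. Constants do not depend on either, and $N$ is always large in terms of $\ee$.

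\subsubsection{Choice of the scales}
The measure
\[
\mu=g\,dt+\sum_{k\ge0}|\Pi_k\bar z|^2\,\delta_{4^{-k}}
\]
on $(0,1]$ is finite, so the sequence $x\mapsto\mu\big((0,\exp(-e^x)]\big)+\frac\ee2\log x$, $x=1,2,\dots$, tends to infinity. Hence there are arbitrarily large $x$ at which it is at least as large as all its earlier terms. For such an $x$ put
\[
N=e^x,\qquad\tau_j=\exp(-Ne^{-j}),\qquad J=\lfloor x/2\rfloor .
\]
Comparing the terms of indices $x-j$ and $x$, we get
\begin{equation}\label{record}
\mu\big((\tau_0,\tau_j]\big)\le\frac\ee2\log\frac x{x-j}\le\frac{\ee j}{\log N},\qquad1\le j\le J .
\end{equation}

At most $2Ne^{-i}$ indices $k$ satisfy $4^{-k}>\tau_i$, for $0\le i\le J$. Let $j<J$ and $t\in(\tau_j,\tau_{j+1}]$ with $t\ge4\tau_0$. By the Cauchy--Schwarz inequality and \eqref{record},
\[
m(t)\le C\sum_{j\le i<J}\Big(Ne^{-i}\,\frac{\ee(i+1)}{\log N}\Big)^{1/2}+CN^{1/4}.
\]
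Thus $m(t)^2\le C\ee(j+1)e^{-j}N/\log N+C\sqrt N$. If $\ee$ is small, \eqref{record} also gives
\[
\sigma^{C\int_{t/4}^tg}\le e^{C\ee(j+1)}\le e^{(j+1)/4}.
\]
Since $e^j\le\sqrt N$, Lemma~\ref{pointwise} yields
\begin{equation}\label{ell}
\ell(t)+m(t)^2\le e^{-j/2}\ell_*,\qquad\text{where }\ell_*=\frac{C\ee N}{\log N}.
\end{equation}
The same lemma gives $\ell\le CN^{3/4}$ on $[\tau_J,T_0]$, and $\ell+\varrho\le N^2$ on $[\tau_0,T_0]$.

Put $\chi=C_1g\ell\log N$, where the constant $C_1$ is large enough for $\chi\ge\kappa$ on $[\tau_0,T_0]$ and for \eqref{G} below. By \eqref{record} and \eqref{ell},
\begin{equation}\label{total}
\int_{4\tau_0}^{T_0}\chi\le C\ell_*\sum_{j<J}\ee(j+1)e^{-j/2}+CN^{3/4}\log N\le\frac{C\ee^2N}{\log N}.
\end{equation}

\subsubsection{Estimate of the growth}
We measure the difference by
\[
\Psi=|\zeta|^2+\omega\|\zeta\|_*^2,\qquad\omega=N^{-12}\theta .
\]
On $[\tau_0,T_0]$ we have $g\ell/\omega\le CN^{14}$. So \eqref{M} gives $\ddt|\zeta|^2+\|\zeta\|^2\le Cg\ell\,\Psi\log N$. By \eqref{R} and \eqref{Lip},
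\begin{align*}
\ddt\big(\omega\|\zeta\|_*^2\big)&\le(\kappa-c_0N^{-2}\theta)\,\omega\|\zeta\|_*^2+CN^4\omega\|\zeta\|_*\big(\|\zeta\|+\sqrt g\,|\zeta|\big)\\
&\le(\kappa-c_0N^{-2}\theta+CN^{-4}\theta)\,\omega\|\zeta\|_*^2+\tfrac12\|\zeta\|^2+g|\zeta|^2 .
\end{align*}
Adding the two inequalities, we obtain
\begin{equation}\label{G}
\dot\Psi+\tfrac12\|\zeta\|^2\le\chi\Psi\qquad\text{on }[\tau_0,T_0].
\end{equation}
At $t_0=16\tau_0$, \eqref{frozen} and \eqref{P} give
\begin{equation}\label{start}
\Psi(t_0)\le C\exp\int_{4\tau_0}^{t_0}\chi .
\end{equation}

\subsubsection{Estimate of the oscillation}
Let $\Lambda=N^8$ and $\delta=128\ee/N$, and for $s>0$ write $s_j=\Lambda^js$. We call $I=[s,s_2]$ a \emph{quiet interval} if
\[
t_0\le s,\qquad s_3\le\tau_1,\qquad\mu\big((s/4,s_3]\big)\le\delta .
\]
Fix such an interval. By \eqref{ell}, for small $\ee$,
\begin{equation}\label{quiet}
\int_{s/4}^{s_2}\chi\le C\ell_*\delta\log N\le C\ee^2\le1 .
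\end{equation}
Hence \eqref{P} gives
\begin{equation}\label{theta}
1\le t\theta(t)\le CN^3\quad\text{and}\quad g(t)\le CN^3/s\qquad\text{on }I .
\end{equation}
Define
\[
v_j=\sum_{4^{-k}>s_j}\Pi_k\bar z,\qquad v=v_3,\qquad y=z_1-v,\qquad\Theta=\ell_*\sup_I[y]^2<\infty .
\]
Then $\|\bar z-v_j\|_*\le C\sqrt{s_j}$, $\|v\|^2\le C/s_3$ and $[v]^2\le\ell_*$. Also $|v_1|^2\le|v|^2+\delta$, by the definition of $\mu$. We claim that
\begin{equation}\label{osc}
\Theta\le C\ee^2 .
\end{equation}

We freeze the coupling at $v$. By \eqref{B}, $\|B(v)\|_{\VV\to\VV'}\le CN$. By Lemma~\ref{semigroup}, the contraction semigroup $U$ generated by $-(A+B(v))$ satisfies
\begin{equation}\label{U}
|U(s_2-s)\varphi|\le C\sqrt{N/s_2}\,\|\varphi\|_* .
\end{equation}
Put
\[
\|\varphi\|_X^2=\sup_I|\varphi|^2+\int_I\|\varphi\|^2,\qquad\|h\|_{X'}=\sup_{\|\varphi\|_X\le1}\int_I|\langle h,\varphi\rangle| .
\]
Note that $\|\{\varphi\}\|_{L^4(I)}\le\|\varphi\|_X$. If $\dot w+(A+B(v))w=-h$ on $I$ and $w^\flat(t)=U(t-s)w(s)$, then skew-symmetry gives
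\begin{equation}\label{duhamel}
\|w-w^\flat\|_X\le C\|h\|_{X'},
\end{equation}
with a constant independent of the size of $B(v)$. We have $\int_I\|y\|^2\le C(\delta+\Lambda^{-1})\le C\delta$, and so $\|\{y\}\|_{L^4(I)}\le C\delta^{1/4}$. By \eqref{dB} and H\"older's inequality,
\begin{equation}\label{K}
\|(B(z_1)-B(v))w\|_{X'}\le C\Theta^{1/2}\|w\|_{L^2(I;\VV)}+C\delta^{1/4}\big(\|\{w\}\|_{L^4(I)}+\|w\|_{L^2(I;\VV)}\big).
\end{equation}

Take $w=z_1$, for which $h=(B(z_1)-B(v))z_1+\NN(z_1)$. As $\int_Ig\le\delta$, estimates \eqref{N}, \eqref{duhamel} and \eqref{K} give $\|z_1-z_1^\flat\|_X^2\le C\delta(1+\Theta)$. The energy identity for $z_1^\flat$ then shows that
\[
|z_1(s)|^2=|z_1^\flat(s_2)|^2+2\int_I\|z_1^\flat\|^2\le|z_1^\flat(s_2)|^2+C\delta(1+\Theta).
\]
By \eqref{frozen}, $\|z_1(s)-v_1\|_*\le CN\sqrt s+C\sqrt{s_1}\le C\sqrt{s_1}$. So \eqref{U} gives $|z_1^\flat(s_2)|\le|v_1|+CN^{-7/2}$. Therefore
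\[
|z_1(s)|^2\le|v|^2+C\delta(1+\Theta).
\]
For $t\in I$, \eqref{EI} and \eqref{N} give $|z_1(t)|^2\le|z_1(s)|^2+C\delta$. By \eqref{frozen}, $|\langle z_1(t)-\bar z,v\rangle|\le CN\sqrt{s_2/s_3}=CN^{-3}$. Since $\bar z-v$ is orthogonal to $v$, it follows that
\[
|y(t)|^2=|z_1(t)|^2-|v|^2-2\langle z_1(t)-\bar z,v\rangle\le C\delta(1+\Theta).
\]
Finally, $\|y\|_*^2\le Cs_3$ by \eqref{frozen}, and $\|y\|^2\le CN^3/s$ by \eqref{theta}. Using \eqref{I1} with $\alpha=1/(\Lambda s_3)$ and $\beta=\Lambda/s$, we get
\[
[y]^2\le C|y|^2\log N+CN^{-5}\le C\delta(1+\Theta)\log N .
\]
By \eqref{quiet}, this gives $\Theta\le C\ee^2(1+\Theta)$. For small $\ee$, \eqref{osc} follows.

\subsubsection{Estimate of the decay}
We show that on a quiet interval
\begin{equation}\label{half}
\Psi(s_2)\le\tfrac12\Psi(s).
\end{equation}
By \eqref{G} and \eqref{quiet}, $\sup_I\Psi+\|\zeta\|_X^2\le C\Psi(s)$. Apply \eqref{duhamel} to $w=\zeta$, for which $h=(B(z_1)-B(v))\zeta+F$. From \eqref{I1} with $\alpha=\omega$ and $\beta=Ng\ell$, we have $g\ell[\zeta]^2\le C\chi\Psi+CN^{-1}\|\zeta\|^2$. So \eqref{F} gives
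\[
\|F\|_{X'}^2\le C\int_Ig\ell[\zeta]^2+C\delta^{1/2}\|\zeta\|_X^2\le C\ee^2\Psi(s).
\]
Together with \eqref{K} and \eqref{osc}, this yields $\|\zeta-\zeta^\flat\|_X^2\le C\ee^2\Psi(s)$.

By \eqref{theta}, $\|\zeta(s)\|_*^2\le N^{12}s\,\Psi(s)$. So \eqref{U} gives $|\zeta^\flat(s_2)|^2\le CN^{13}\Lambda^{-2}\Psi(s)=CN^{-3}\Psi(s)$, and hence
\[
|\zeta(s_2)|^2\le C\ee^2\Psi(s).
\]
For the second part of $\Psi$, we integrate \eqref{Lip} over $I$ and find
\[
\|\zeta(s_2)\|_*^2\le2\|\zeta(s)\|_*^2+CN^8s_2\int_I\big(\|\zeta\|^2+g|\zeta|^2\big)\le C\big(N^{12}s+N^8s_2\big)\Psi(s).
\]
As $\omega(s_2)\le CN^{-9}/s_2$ by \eqref{theta}, we get $\omega(s_2)\|\zeta(s_2)\|_*^2\le CN^{-1}\Psi(s)$. This proves \eqref{half} for small $\ee$.

\subsubsection{Conclusion}
Let $t_i=\Lambda^{2i}t_0$ and $i_*=\lceil N/(32\log N)\rceil$. Since $\log(\tau_1/\tau_0)=(1-e^{-1})N$, the intervals $(t_i/4,\Lambda^3t_i]$ with $0\le i<i_*$ lie in $(\tau_0,\tau_1]$. No point belongs to more than two of them. By \eqref{record}, at most $2\ee/(\delta\log N)=N/(64\log N)$ of them have $\mu$-measure larger than $\delta$. So at least $N/(64\log N)$ of the intervals $[t_i,t_{i+1}]$ are quiet.

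Fix $T\in(0,T_0]$ and take $N$ so large that $\tau_1<T$. Use \eqref{half} on the quiet intervals and \eqref{G} on the rest of $[t_0,T]$. With \eqref{start} and \eqref{total}, we obtain
\[
|\zeta(T)|^2\le\Psi(T)\le C\exp\Big(\Big(C\ee^2-\frac{\log2}{64}\Big)\frac N{\log N}\Big).
\]
Fix $\ee$ small enough for all the previous steps and for $C\ee^2<\frac1{64}\log2$. Letting $N\to\infty$ along the values selected for \eqref{record}, we get $\zeta(T)=0$. This proves part (i) of Theorem~\ref{main}.\qed

\subsection{The proof of the continuous dependence}
Let $\bar z_j\to\bar z$ in $\HH$, let $z_j$ and $z$ be the corresponding solutions, and put $\zeta_j=z_j-z$. By uniqueness, Proposition~\ref{exist} and Remark~\ref{compact}, $\zeta_j$ tends to $0$ weakly in $L^2(0,T;\VV)$, and weakly in $\HH$ uniformly on $[0,T]$. By local strong convergence, $\NN_0(z_j)\rightharpoonup\NN_0(z)$ in $L^2(0,T;\VV')$. In \eqref{EI} we may replace $\NN$ by $\NN_0$. Subtracting this identity for $z_j$ and for $z$ gives
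\[
|\zeta_j(t)|^2+2\int_0^t\|\zeta_j\|^2=-2\int_0^t\langle\NN_0(z_j)-\NN_0(z),\zeta_j\rangle+r_j(t),
\]
where
\[
r_j(t)=|\bar z_j|^2-|\bar z|^2-2\langle\zeta_j(t),z(t)\rangle-2\int_0^t\big(\langle2Az+\NN_0(z),\zeta_j\rangle+\langle\NN_0(z_j)-\NN_0(z),z\rangle\big).
\]
The set $z([0,T])$ is compact in $\HH$, and the last integrals are equicontinuous in $t$. Hence $r_j\to0$ uniformly. By \eqref{N} and Gronwall's lemma, $\zeta_j\to0$ in $C([0,T];\HH)\cap L^2(0,T;\VV)$. This proves part (iii).\qed

\appendix
\section{}\label{appA}

The first lemma is what allows the boundary to be arbitrary. It uses no global $H^2$ estimate.

\begin{lemma}\label{products}
Let $\psi\in H^1_0(\Omega;\R^d)$ and $\zeta=(w,R)\in\VV$. Then $\|\psi\cdot\nabla Q_*\|_{L^2}\le C\|\psi\|_{H^1}$. If $d=2$, then $\|R\|_{L^\infty}\le C[\zeta]$ and
\[
\|\psi\cdot\nabla R\|_{L^2}\le C[\zeta]\|\psi\|_{H^1}+C\{\zeta\}\|\psi\|_{L^4},\qquad\|\psi\cdot\nabla R\|_{L^2}\le C[\zeta]_1\|\psi\|_{H^1}.
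\]
If $d=2,3$, then $\|R\|_{L^\infty}+\|\psi\cdot\nabla R\|_{L^2}/\|\psi\|_{H^1}\le C\{\zeta\}$ for $\psi\neq0$. In particular, for $z\in\VV$ in a fixed ball of $\HH$,
\begin{equation}\label{Tcrude}
\|\TT(Q)\psi\|_{L^2}\le C(1+\|z\|)\|\psi\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $M\in H^1\cap L^\infty$ with $\Delta M\in L^2$. Integration by parts gives the Caccioppoli inequality
\begin{equation}\label{cacc}
\int|\psi|^2|\nabla M|^2\le4\|M\|_{L^\infty}^2\|\nabla\psi\|_{L^2}^2+2\int|\psi|^2|M||\Delta M| ,
\end{equation}
first for $\psi\in C_c^\infty(\Omega)$ and then, by density, for $\psi\in H^1_0$. Taking $M=Q_*$ proves the first claim.

For $0<t\le1$ we have $\|e^{-t\LL}\|_{L^2\to L^\infty}\le Ct^{-d/4}$. This holds for the Dirichlet condition on any open set, and for the Neumann condition on bounded domains with the extension property, in particular Lipschitz ones \cite[Example~2.1.8 and Theorem~2.4.4]{Da}. Let $R_k$ be the second component of $\Pi_k\zeta$ and let $\gamma_k=|\Pi_k\zeta|$. Taking $t=4^{-k}$, we find
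\[
\|R_k\|_{L^2}+4^{-k}\|\Delta R_k\|_{L^2}\le C2^{-k}\gamma_k,\qquad\|R_k\|_{L^\infty}+4^{-k}\|\Delta R_k\|_{L^\infty}\le C2^{k(d/2-1)}\gamma_k .
\]
Also $\sum_k2^{k/2}\gamma_k\le C\{\zeta\}$, by splitting at $2^k=\|\zeta\|/|\zeta|$. This proves both bounds on $\|R\|_{L^\infty}$. The last integral in \eqref{cacc}, with $M=R$, is at most $\|\psi\|_{L^6}^2\|R\|_{L^6}\|\Delta R\|_{L^2}\le C\{\zeta\}^2\|\psi\|_{H^1}^2$. This gives the assertions for $d=2,3$.

If $d=2$, the function $|R_k||\Delta R_k|$ has $L^1$ norm at most $C\gamma_k^2$ and $L^\infty$ norm at most $C4^k\gamma_k^2$. So \eqref{cacc} and H\"older's inequality give, for $p\ge1$,
\[
\|\psi\cdot\nabla R_k\|_{L^2}\le C\gamma_k\|\nabla\psi\|_{L^2}+C2^{k/p}\gamma_k\|\psi\|_{L^{2p}},
\]
with $C$ independent of $p$. Summing over $k$ with $p=2$ gives the first planar estimate. For the second, take $p=k+1$ and use the inequality $\|\psi\|_{L^{2p}(\R^2)}\le C\sqrt p\,\|\psi\|_{H^1(\R^2)}$ (see \cite[Lemma~A.3]{DZ}).
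\end{proof}

\begin{lemma}\label{semigroup}
Let $\mathsf B:\VV\to\VV'$ be skew-symmetric, with norm at most $M$, where $M\ge1$. Then $-(A+\mathsf B)$ generates a contraction semigroup $U$ on $\HH$, and $|U(t)\varphi|\le\sqrt{2M/t}\,\|\varphi\|_*$.
\end{lemma}

\begin{proof}
After complexification, the forms of $A\pm\mathsf B$ are closed, and their numerical ranges lie in the sector $|\operatorname{Im}|\le M\operatorname{Re}$. Hence $U$ and $U^*$ are holomorphic contraction semigroups for $|\arg t|<\arctan(1/M)$ \cite[Theorem~IX.1.24]{Ka}. Cauchy's estimate on a disc of radius $t/(2M)$ gives $|(A-\mathsf B)U^*(t)\varphi|\le2M|\varphi|/t$. Therefore
\[
\|U^*(t)\varphi\|^2=\langle(A-\mathsf B)U^*(t)\varphi,U^*(t)\varphi\rangle\le2M|\varphi|^2/t ,
\]
and the claim follows by duality.
\end{proof}

\section{}\label{appB}

We complete the proof of Theorem~\ref{main}(iv). Here $\Omega$ is bounded and smooth, and $Q_*\in C^\infty(\overline\Omega)$.

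We use the following regularity result for Stokes systems; see \cite{DK} for $k=0$ and \cite{ADN} for $k\ge1$. Let $2\le p<\infty$, and let $\mathsf a\in C^k(\overline\Omega)$ take values in the positive definite symmetric operators on $2\times2$ matrices. If $u\in V$ solves
\begin{equation}\label{stokes}
(\mathsf a\nabla u,\nabla\psi)=(F_1,\nabla\psi)+(F_0,\psi)\qquad\text{for all }\psi\in V
\end{equation}
with $F_0,F_1\in W^{k,p}$, then $u\in W^{k+1,p}$ and $\|u\|_{W^{k+1,p}}\le C\|(F_0,F_1)\|_{W^{k,p}}$. By a Neumann series, the solution operator depends smoothly on $\mathsf a\in C^k(\overline\Omega)$.

Write $S(\nabla u,Q)=\mathsf S\nabla u$, where $\mathsf S$ is a polynomial in $Q$. Substitute $\Gamma H=\partial_tQ+u\cdot\nabla Q-\mathsf S\nabla u$ in the stress $\Sigma$. This gives \eqref{stokes} with
\[
\mathsf a=\nu+\frac\lambda\Gamma\mathsf S^*\mathsf S,\qquad F_0=-\partial_tu,\qquad F_1=u\otimes u+\lambda L\nabla Q\odot\nabla Q+\frac\lambda\Gamma\mathsf S^*(\partial_tQ+u\cdot\nabla Q).
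\]
Let $\mathcal W^k=\bigcap_{p<\infty}C^\infty((0,\infty);W^{k,p}(\Omega))$, which is an algebra. We show by induction that $u\in\mathcal W^k$ and $Q\in\mathcal W^{k+1}$ for all $k\ge0$. For $k=0$ this follows from Proposition~\ref{smooth} and $D(\LL)\subset H^2$. Suppose it holds for some $k$. Then $\mathsf a\in C^\infty((0,\infty);C^k(\overline\Omega))$ and $F_0,F_1\in\mathcal W^k$, so $u\in\mathcal W^{k+1}$. The first equation of \eqref{system} now gives $\Delta Q\in\mathcal W^k$. Regularity for the Dirichlet or Neumann Laplacian yields $Q\in\mathcal W^{k+2}$. Hence $(Q,u)\in C^\infty((0,\infty)\times\overline\Omega)$.\qed

\end{document}
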